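\documentclass[10pt,aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\de}{\mathrm{d}}
\newcommand{\vc}[1]{\boldsymbol{#1}}
\newcommand{\K}{\mathcal{K}}
\begin{document}

\title{A Sum Rule for Testing Alternative Theories of Gravity with a Saddle Point Fly-by}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we develop an analysis of a saddle point fly-by that requires neither signal templates nor a choice of the MOND interpolating function $\mu$. We work with the fully nonlinear scalar equation of TeVeS and with trajectories parallel to the Sun--Earth line. We show that the anomalous tidal stress, integrated along the trajectory, obeys an exact sum rule at every impact parameter. On the axis the integral equals $\int_0^\infty\ln(1/\mu)\,\de g$, where $g$ is the scalar acceleration. For any monotonic function that gives the MOND force below $a_0$, it is at least $a_0[1+\ln(4\pi/k)]$, or $7a_0$ for the standard coupling $k$. This includes the ``designer'' functions constructed to survive a null result. Off the axis we bound the integral from below in terms of $1-\mu$ and the range of the stress. We then construct a filter of finite duration, insensitive to offsets and linear drifts, whose error we bound uniformly over all functions that complete their transition by a given acceleration. A null measurement thereby limits the whole function $\mu$, where previous analyses limited the parameters of a chosen form.
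\end{abstract}

\maketitle

\section{Introduction}

LISA Pathfinder (LPF) measured the relative acceleration of two free-falling test masses with a noise of $1.74\,\mathrm{fm\,s^{-2}/\sqrt{Hz}}$ above $2\,$mHz~\cite{LPF}. Before launch it was proposed to send the spacecraft past the saddle point (SP) of the Sun--Earth potential~\cite{BM,Bevis}. Theories that reduce to Modified Newtonian Dynamics (MOND)~\cite{Milgrom83}, such as the Tensor-Vector-Scalar theory (TeVeS)~\cite{TeVeS}, predict anomalous tidal stresses there. The mission ended in 2017 without a fly-by, and the test remains open to a gradiometer of the same class.

The predicted signal depends on a coupling $k$, an acceleration $a_0$ and a free interpolating function $\mu$. Korsakova \emph{et al.}~\cite{K} built a Bayesian analysis on numerical templates for one fixed $\mu$. They found that a null result would exclude the standard values $k=0.03$, $a_0=10^{-10}\,\mathrm{m/s^2}$, and they left general functions to future work.

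This restriction matters. Magueijo and Mozaffari~\cite{MM} showed that ``designer'' functions with a steep intermediate power law shrink the anomalous region and can survive a null result. Other studies considered wider parametrized families through asymptotic and numerical solutions~\cite{Moz12,Moz16}, or selected functions in the quasilinear theory~\cite{Galianni,Hees}. We know of no earlier quantitative statement about the fly-by signal that holds in the nonlinear theory for arbitrary $\mu$.

Here we obtain such statements by studying the velocity kick that the fly-by gives to one test mass relative to the other. The kick obeys an exact sum rule, Eqs.~(\ref{sum}) and (\ref{axis}). On the axis it has a sharp lower limit, Eq.~(\ref{floor}), and off the axis it obeys the bound (\ref{off}). It can be estimated from a finite stretch of data with the explicit errors (\ref{winaxis}) and (\ref{winoff}). None of these results uses a perturbative expansion or limits the steepness of $\mu$.

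The axial integration behind Eq.~(\ref{axis}) is the one that Milgrom used for the central surface density of disc galaxies~\cite{Milgrom16}. What we add is its connection with the stress component that LPF measures, the lower limit, the results at nonzero impact parameter and the uniform control of finite windows. The proofs use the standard comparison principle and the method of moving planes~\cite{Serrin}.

The paper is organized as follows. Sections~\ref{sec:lpf} and \ref{sec:mission} describe the measurement and the trajectory. In Sec.~\ref{sec:da} we derive the sum rule and construct the filter. We apply them in Sec.~\ref{sec:res} and discuss their limitations in Sec.~\ref{sec:con}. The longer proofs are in the appendices.

\section{LISA Pathfinder}
\label{sec:lpf}

Two test masses separated by $\zeta$ along the $z$ axis obey $\ddot\zeta=-\zeta\,\partial_z^2\Phi$, where $\Phi$ is the physical potential. For LPF, $\zeta=0.376\,$m and the sensitive axis is perpendicular to the direction of the Sun. Near the SP the Newtonian stress is constant. We denote the anomalous part of $\partial_z^2\Phi$ by $h$ and model the data as
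\begin{equation}
d(t)=h(vt)+c_0+c_1t+n(t).
\label{data}
\end{equation}
Here $v$ is the spacecraft speed, $c_0$ and $c_1$ are unknown constants, and $n$ is stationary Gaussian noise with one-sided power spectral density $S(f)$.

\section{Identification of mission parameters}
\label{sec:mission}

We put the origin at the SP and the $x$ axis along the Sun--Earth line, and write $\rho=\sqrt{y^2+z^2}$. The trajectory is $(x,y,z)=(vt,b,0)$, as in Refs.~\cite{Bevis,MM}. We orient the sensitive axis along $z$, normal to the plane that contains the trajectory and the Sun--Earth line. The mission parameters are then $v$ and the impact parameter $b$.

The quantity we study is
\begin{equation}
\K(b)=\int_{-\infty}^{\infty}h\,\de x .
\end{equation}
It has the dimension of an acceleration. During the fly-by the test masses acquire an anomalous relative velocity $\zeta\K/v$ towards each other.

\section{Data Analysis}
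\label{sec:da}

\subsection{Signal model}

In the nonrelativistic limit of TeVeS, $\Phi=\Phi_{\rm N}+\phi$, and in vacuum the scalar potential obeys
\begin{equation}
\vc\nabla\cdot[\mu(g)\vc\nabla\phi]=0,\qquad g=|\vc\nabla\phi| .
\label{pde}
\end{equation}
In the deep MOND regime $\mu\approx\kappa g/a_0$, with $\kappa=k/4\pi$. Far from the SP, $\phi$ approaches $\kappa\Phi_{\rm N}$. Following Ref.~\cite{BM}, we keep the quadratic part of $\Phi_{\rm N}$ and solve Eq.~(\ref{pde}) in all space with
\begin{equation}
\begin{gathered}
\phi=\phi_0+u,\qquad \phi_0=E\,(\rho^2/2-x^2),\\
|\vc\nabla u|\to0\quad\text{at infinity}.
\end{gathered}
\label{bc}
\end{equation}
Here $E=\kappa A/2$, and $A\approx4.6\times10^{-11}\,\mathrm{s^{-2}}$ is the Newtonian stress along the Sun--Earth line.

We allow any smooth, positive, nondecreasing $\mu$ on $g>0$ that tends to unity and for which
\begin{equation}
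I=\int_0^\infty\ln\frac1{\mu(g)}\,\de g=\int_0^\infty g\,\de\ln\mu
\label{I}
\end{equation}
is finite. This holds, for example, if $\mu\propto g$ at small $g$ and $1-\mu$ decays as a power faster than $1/g$. We write $w=1-\mu$. Since $\ln(1/\mu)$ is nonincreasing and integrable,
\begin{equation}
g\,w(g)\le g\ln[1/\mu(g)]\le I,
\label{gw}
\end{equation}
and $g\,w(g)\to0$ as $g\to\infty$.

We take as given a continuously differentiable solution whose gradient vanishes only at the SP, so that it is smooth elsewhere. In Appendix~\ref{app:sym} we show that it is axisymmetric and even in $x$, and that
\begin{equation}
P\equiv-\partial_x\phi\ge0\ \ (x>0),\qquad
T\equiv\frac{\partial_\rho\phi}{\rho}\ge0 .
\label{signs}
\end{equation}
On the trajectory $\partial_z^2\phi=T$, so the signal is $h=T-E$.

\subsection{The sum rule}

Let $\langle\cdot\rangle$ denote the average over the disc $\rho\le b$ at fixed $x$. We apply Gauss's theorem to Eq.~(\ref{pde}) on the cylinder $\rho\le b$ between $0$ and $x$. No flux crosses the plane $x=0$, so
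\begin{equation}
\langle\mu P\rangle(x)=2\int_0^x\mu T\,\de x',
\end{equation}
where the integral runs along the trajectory. Now $\mu P=2Ex-u_x-wP$ and $h=wT+(\mu T-E)$. Therefore
\begin{equation}
2\int_0^x h\,\de x'=2\int_0^x wT\,\de x'-\langle u_x\rangle-\langle wP\rangle .
\label{gauss}
\end{equation}
The last two terms vanish as $x\to\infty$, which leaves
\begin{equation}
\K(b)=\int_{-\infty}^\infty(1-\mu)\,T\,\de x\ \ge\ 0 .
\label{sum}
\end{equation}
The stress $h$ depends nonlocally on $\mu$ and need not have a fixed sign. Its integral, however, is a sum of nonnegative contributions from the points of the trajectory where $\mu<1$.

On the axis the integral can be evaluated. There $g=P$ for $x>0$, and Eq.~(\ref{pde}) reads $\de[\mu(P)P]/\de x=2\mu(P)T$. Dividing by $\mu$ gives
\begin{equation}
2T=\frac{\de}{\de x}[P+B(P)],\qquad B(P)=\int_0^P g\,\de\ln\mu .
\label{ode}
\end{equation}
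Since $T\ge0$, $P$ is nondecreasing along the axis. Integrating from the SP, we find
\begin{equation}
\int_{-x}^{x}h\,\de x'=B(P(x))-u_x(x),
\label{finite}
\end{equation}
and the limit $x\to\infty$ is
\begin{equation}
\K(0)=I=\int_0^\infty\ln\frac1{\mu(g)}\,\de g .
\label{axis}
\end{equation}
The axial kick is thus independent of the masses and separation of the two bodies.

\subsection{Analysis of the mission parameters}

The speed does not enter $\K$. The impact parameter does, and Eq.~(\ref{sum}) alone does not tell us how, because the acceleration $g$ along the trajectory is not measured. To obtain a bound we must show that the trajectory spends enough time at low $g$.

Suppose that $0<T_-\le T\le T_+$ along the trajectory. In Appendix~\ref{app:off} we prove that
\begin{equation}
\K(b)\ \ge\ \frac{T_-}{2T_+}\,I_b,\qquad
I_b=\int_{g_b}^\infty(1-\mu)\,\de g,
\label{off}
\end{equation}
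where $g_b=3bT_+$. If $|h|\le\epsilon E$ with $\epsilon<1$, we may take $T_\pm=(1\pm\epsilon)E$. A function that departs from unity above $g_b$ must therefore produce either a stress exceeding $\epsilon E$ or a kick of at least the size (\ref{off}).

For comparison, to first order in $w$ we may insert the unperturbed field in Eq.~(\ref{sum}), which gives
\begin{equation}
\K(b)\approx\int_{Eb}^\infty\frac{(1-\mu)\,g\,\de g}{\sqrt{g^2-E^2b^2}} .
\end{equation}
For weak deviations and small $b$, the bound (\ref{off}) thus loses a factor of two.

\subsection{Analysis of the theory parameters}
\label{sec:filter}

A real measurement has finite length and an unknown baseline. We therefore correlate the data with the filter
\begin{equation}
q(x)=\begin{cases}
1-3|x|/2X, & |x|\le X,\\
|x|/2X-1, & X\le|x|\le2X,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
It is even and has zero mean, so it removes $c_0$ and $c_1$ from Eq.~(\ref{data}). The statistic $\hat Y=v\int q(vt)\,d(t)\,\de t$ is Gaussian, with mean and variance
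\begin{equation}
Y=\int q\,h\,\de x,\qquad
\sigma^2=\int_0^\infty|\tilde q(f)|^2S(f)\,\de f,
\end{equation}
where $\tilde q$ is the Fourier transform of $v\,q(vt)$. For white noise $\sigma^2=SvX/3$.

To relate $Y$ to $I$ we need to know where the transition to the Newtonian regime ends. We assume that
\begin{equation}
g\ln\frac1{\mu(g)}\le\delta\,\frac{g_1^2}{g^2}\quad\text{for } g\ge g_1,
\label{tail}
\end{equation}
with $0\le\delta\le g_1/4$. This takes the place of the prior restriction imposed in Ref.~\cite{K}, and it leaves $\mu$ free below $g_1$. The corresponding length is $r_1=g_1/E$.

For $b=0$ and any $X>0$, we prove in Appendix~\ref{app:win} that
\begin{equation}
|Y-I|\le\frac{r_1}{X}\,(11\,I+15\,\delta).
\label{winaxis}
\end{equation}
Let $\eta=r_1/X<1/11$, and let $z_\alpha$ be the two-sided Gaussian quantile. With probability at least $1-\alpha$,
\begin{equation}
\frac{\hat Y-z_\alpha\sigma-15\eta\delta}{1+11\eta}\le I\le
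\frac{\hat Y+z_\alpha\sigma+15\eta\delta}{1-11\eta}.
\label{ci}
\end{equation}
This coverage holds for every function satisfying Eq.~(\ref{tail}).

For $b>0$ we assume $\delta=0$, $X\ge6r_1$, and $|h|\le\epsilon E$ in the window, with $\epsilon\le1/2$. The same appendix then gives
\begin{equation}
Y\ge\left[\frac{1-\epsilon}{2(1+\epsilon)}-19\eta\right]I_b-18\eta\,g_b,
\label{winoff}
\end{equation}
with $g_b=3(1+\epsilon)Eb$. When the bracket is positive, replacing $Y$ by $\hat Y+z_\alpha\sigma$ yields an upper limit on $I_b$.

\section{Results}
\label{sec:res}

\subsection{Parameter estimation}

Let $\xi=\kappa g/a_0$, so that $I=(a_0/\kappa)\int_0^1\xi\,\de\mu/\mu$. The templates of Ref.~\cite{K} use $\xi=\mu/\sqrt{1-\mu^4}$, for which
\begin{equation}
\K(0)=\frac{4\pi a_0}{k}\int_0^1\frac{\de\mu}{\sqrt{1-\mu^4}}
\approx1.311\,\frac{4\pi a_0}{k}.
\label{fid}
\end{equation}
For the original TeVeS function, $\xi=\mu(2-\mu)/(2\sqrt{1-\mu})$, the numerical factor is $4/3$. At the standard parameter values Eq.~(\ref{fid}) gives $5.5\times10^{-8}\,\mathrm{m/s^2}$. For $v=1.5\,$km/s this is a relative velocity of $14\,$pm/s. The axial kick measures only the ratio $a_0/k$, which is consistent with the finding of Ref.~\cite{K} that a null result leaves $k$ undetermined.

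These two functions approach unity too slowly to satisfy Eq.~(\ref{tail}), but Eq.~(\ref{finite}) still applies. For the first of them, the far-field expansion of Ref.~\cite{BM} gives
\begin{equation}
\int_{-x}^xh\,\de x'\approx\frac{4\pi a_0}{k}
\left(1.311-\frac{\pi}{3\sqrt3}\frac{r_0}{x}\right)
\end{equation}
for $x\gg r_0=a_0/(\kappa^2A)\approx380\,$km.

\subsection{The smallest possible signal}

In spherical symmetry $\mu g=\kappa g_{\rm N}$. The scalar force therefore reaches the MOND value $\sqrt{a_0g_{\rm N}}$ precisely when $\mu\le\kappa g/a_0$. If this holds for $g\le a_0$, Eq.~(\ref{axis}) gives
\begin{equation}
\K(0)\ge\int_0^{a_0}\ln\frac{a_0}{\kappa g}\,\de g
=a_0\left(1+\ln\frac{4\pi}{k}\right),
\label{floor}
\end{equation}
whatever $\mu$ does at higher accelerations. For $k=0.03$ the limit is $7.0\,a_0$. If MOND behaviour is required only for $g\le g_{\rm M}\le a_0$, the limit becomes $g_{\rm M}[1+\ln(a_0/\kappa g_{\rm M})]$.

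To see that Eq.~(\ref{floor}) is sharp, we take a designer function of the type considered in Ref.~\cite{MM}. Let $\mu=\kappa g/a_0$ below $a_0$, let $\mu=(g/g_1)^p$ between $a_0$ and $g_1=a_0\kappa^{-1/p}$, and let $\mu=1$ above $g_1$. The corners can be rounded with an arbitrarily small change in $I$ and $g_1$. Equation~(\ref{I}) gives
\begin{equation}
I=a_0+p\,a_0(\kappa^{-1/p}-1),
\end{equation}
which decreases to the limit (\ref{floor}) as $p\to\infty$. Steepening the function shrinks $r_1$ by a factor of up to $1/\kappa\approx420$, but it cannot remove the kick.

Table~\ref{tab} evaluates the guaranteed signal for this family. The entries follow directly from Eq.~(\ref{winaxis}), for an assumed white noise of $3\,\mathrm{fm\,s^{-2}/\sqrt{Hz}}$. Under the same assumptions, the filter with $X=200\,$km has $Y/\sigma>5$ for \emph{every} function that is MONDian below $a_0$ and has $\delta=0$ and $r_1\le6\,$km.

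\begin{table}
\caption{Lower bounds on the filter output and on the signal-to-noise ratio for designer functions on the axial trajectory. We use $k=0.03$, $a_0=10^{-10}\,\mathrm{m/s^2}$, $v=1.5\,$km/s and $S^{1/2}=8\times10^{-15}\,\mathrm{s^{-2}/\sqrt{Hz}}$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$p$ & $r_1$ [km] & $I/a_0$ & $X$ [km] & $Y/a_0\ge$ & $Y/\sigma\ge$\\
\hline
2 & 37 & 39.9 & 1200 & 26 & 13\\
3 & 14 & 20.4 & 450 & 13 & 11\\
5 & 6.1 & 12.7 & 200 & 8.4 & 10\\
$\infty$ & 1.8 & 7.0 & 200 & 6.3 & 7\\
\end{tabular}
\end{ruledtabular}
\end{table}

These numbers do not contradict Ref.~\cite{MM}. By Eq.~(\ref{sum}), the kick vanishes on a trajectory that misses the region where $\mu<1$. Designer functions can evade a distant fly-by, and Eq.~(\ref{floor}) shows that they cannot evade an axial one.

\subsection{The no signal case}

Suppose that an axial fly-by gives a result consistent with noise, and let $I_{\max}$ be the upper end of the interval (\ref{ci}). By Eq.~(\ref{gw}),
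\begin{equation}
\mu(g)\ge e^{-I_{\max}/g}\quad\text{for all } g>0,
\end{equation}
at the stated confidence level. If $I_{\max}<a_0[1+\ln(4\pi/k)]$, then every function that satisfies Eq.~(\ref{tail}) and is MONDian below $a_0$ is excluded at once.

Off the axis, $I_b\ge(g-g_b)\,w(g)$. An upper limit $I_b^{\max}$ from Eq.~(\ref{winoff}) therefore implies
\begin{equation}
1-\mu(g)\le\frac{I_b^{\max}}{g-g_b}\quad\text{for all } g>g_b .
\end{equation}

\section{Conclusions and Future Work}
\label{sec:con}

We have removed the fixed interpolating function from the analysis of a saddle point fly-by parallel to the Sun--Earth line. The integrated signal obeys an exact sum rule in the nonlinear theory. On the axis it measures $\int\ln(1/\mu)\,\de g$, which has a sharp lower limit set by the MOND requirement itself. One linear filter gives confidence limits that hold over an infinite-dimensional class of functions.

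The results off the axis are weaker than those on it. They assume bounds on the noise-free stress, which the data can check only down to the time resolution of the instrument. Equation~(\ref{winoff}) also needs $\delta=0$ and a window $X$ of order $100\,r_1$, because its constants are conservative. Removing these restrictions is the main open problem.

We have treated the spacecraft as a test body on a straight line in a quadratic, axisymmetric background. We have neglected the Moon, the higher derivatives of $\Phi_{\rm N}$ and the gravity of the spacecraft~\cite{TW}. The last of these becomes important at the kilometre-scale approach required by the steepest functions. Finally, an impulsive noise glitch at closest approach imitates a kick, so a detection would have to be confirmed by a second passage.

\appendix

\section{Symmetry and signs}
\label{app:sym}

We use the following comparison principle. Let $\psi$ be Lipschitz on a bounded domain, with $\vc\nabla\cdot[\mu(|\vc\nabla\psi|)\vc\nabla\psi]\le0$ as a distribution. Then $\phi-\psi$ attains its maximum on the boundary. To see this, let $M$ be the boundary maximum and test the difference of the two equations with $(\phi-\psi-M)_+$. The map $\vc p\mapsto\mu(|\vc p|)\vc p$ is strictly monotone, so the gradient of the test function vanishes, and hence so does the function.

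Let $\vc e$ be a unit vector parallel or perpendicular to the axis, and put $t=\vc e\cdot\vc r$. For $\lambda>0$, let a superscript $\lambda$ denote reflection in the plane $t=\lambda$. Then
\begin{equation}
\phi_0-\phi_0^\lambda=c\lambda(t-\lambda),
\end{equation}
with $c=-4E$ in the parallel case and $c=2E$ in the perpendicular case.

For any $\gamma>0$ we have $|\vc\nabla u|\le\gamma$ outside some ball. The segment from a point with $t>\lambda$ to its mirror image has length $2(t-\lambda)$. If the point is distant, this segment meets the ball only when $t$ is large. Hence $|u-u^\lambda|\le3\gamma(t-\lambda)$ at all sufficiently distant points.

Choose $3\gamma<|c|\lambda$. Both $\phi$ and $\phi^\lambda$ solve Eq.~(\ref{pde}), and they agree on the plane. Comparison on a large half-ball gives $c(\phi-\phi^\lambda)\ge0$ throughout $t>\lambda$. Differentiating at $t=\lambda$ gives $c\,\partial_t\phi\ge0$. Letting $\lambda\to0$, for both $\vc e$ and $-\vc e$, shows that $\phi$ is even in $t$. This proves the symmetries and Eq.~(\ref{signs}).

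\section{Nonzero impact parameter}
\label{app:off}

We first bound the fall of the potential along the trajectory. Fix $x_1>0$ and $T'>T_+$. On the cylinder $\rho\le b$, $|x|\le x_1$, define
\begin{equation}
\psi=\phi(x_1,b)+T'\left[\frac{\rho^2}{2}+(x_1+\beta)^2-(|x|+\beta)^2\right],
\end{equation}
where $\beta=b/\sqrt8$. For $x\ne0$ this function is harmonic, and
\begin{equation}
\psi_i\psi_j\psi_{ij}=T'^3[\rho^2-8(|x|+\beta)^2]\le0 .
\end{equation}
Since $\mu'\ge0$, the divergence of $\mu\vc\nabla\psi$ is nonpositive there. The concave ridge at $x=0$ also contributes negatively. The comparison principle therefore applies, whatever the slope of $\mu$.

On the side of the cylinder $\partial_\rho(\phi-\psi)=b(T-T')<0$, so the maximum of $\phi-\psi$ lies on an end. On the ends, $\phi\le\phi(x_1,b)\le\psi$ by Eq.~(\ref{signs}). Hence $\phi(0,b)\le\psi(0,b)$, and letting $T'\to T_+$ gives
\begin{equation}
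\int_0^{x_1}P\,\de x\le T_+\left(x_1^2+\frac{bx_1}{\sqrt2}+\frac{b^2}{2}\right).
\label{drop}
\end{equation}

Now let $s\ge g_b$, $a=\sqrt{s^2/T_+^2-b^2}$ and $x_1=a/2$. On the trajectory $g^2=P^2+b^2T^2$, so $P\le aT_+$ implies $g\le s$. Because $P\ge0$, Eq.~(\ref{drop}) bounds the length of the set where $P>aT_+$. The rest of $[0,x_1]$ has length at least
\begin{equation}
\frac14\left(a-\sqrt2\,b-\frac{2b^2}{a}\right)\ge\frac{s-g_b}{4T_+}.
\label{length}
\end{equation}
The last step uses $a\ge\sqrt8\,b$ and $s/T_+-a\le0.18\,b$.

Writing $w(g)=\int_g^\infty\mu'(s)\,\de s$ and exchanging the integrals, we obtain
\begin{equation}
\int_0^\infty w\,\de x\ge\int_{g_b}^\infty\mu'(s)\frac{s-g_b}{4T_+}\,\de s=\frac{I_b}{4T_+}.
\end{equation}
Together with Eq.~(\ref{sum}) and $T\ge T_-$, this proves Eq.~(\ref{off}). If $\mu=1$ above $g_1$, the argument uses only the interval $|x|\le g_1/2T_+$.

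\section{The anomalous potential}
\label{app:pot}

From here on we use units with $E=1$, so that $r_1=g_1$. We assume Eq.~(\ref{tail}) and define
\begin{equation}
D=\max\Big\{\delta,\ \sup_{g\le g_1}g\,w(g)\Big\}.
\end{equation}
Then $D\le g_1$, and $D\le I+\delta$ by Eq.~(\ref{gw}). We show that, with a suitable additive constant in $u$,
\begin{equation}
|u|\le U\equiv1.6\,g_1(D+\delta)\le2g_1^2 .
\label{U}
\end{equation}

Equation~(\ref{pde}) is $\nabla^2u=\vc\nabla\cdot\vc N$, where $\vc N=w\vc\nabla\phi$ is bounded and of order $r^{-2}$ at infinity. A harmonic function of sublinear growth is constant, so we may take
\begin{equation}
u(\vc r)=\int\frac{\vc N(\vc r')\cdot(\vc r-\vc r')}{4\pi|\vc r-\vc r'|^3}\,\de^3r' .
\label{green}
\end{equation}
Thus $\vc\nabla u$ is the orthogonal projection of $\vc N$ onto gradients. In the $L^2$ norm this implies
\begin{equation}
\|\vc\nabla u\|\le\|\vc N\|,\qquad
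\|\vc\nabla u-\tfrac12\vc N\|=\tfrac12\|\vc N\| .
\label{proj}
\end{equation}

Let $\Omega_s$ be the set where $g<s$, with indicator function $\chi_s$ and volume $V(s)=4\pi R(s)^3/3$. Since $\vc\nabla u$ is bounded, $M=\sup_{s\ge g_1}V(s)/s^3$ is finite. For $m=1,2$ the tail condition gives
\begin{equation}
|\vc N|^m\le(D^m-\delta^m)\chi_{g_1}
+\delta^m\!\int_{g_1}^\infty\!\chi_s\,\frac{2m\,g_1^{2m}}{s^{2m+1}}\,\de s .
\label{layer}
\end{equation}
The case $m=2$ yields $\|\vc N\|^2\le(D^2+3\delta^2)Mg_1^3$.

On $\Omega_s$ we write
\begin{equation}
\vc\nabla\phi_0=(\vc\nabla\phi-\tfrac12\vc N)-(\vc\nabla u-\tfrac12\vc N),
\end{equation}
where the first bracket has modulus less than $s$. Among sets of volume $V$, the mean of $|\vc\nabla\phi_0|^2=\rho^2+4x^2$ is smallest on the ellipsoid $\rho^2+4x^2<2^{2/3}R^2$, where it equals $(3/5)2^{2/3}R^2$. The triangle inequality and Eq.~(\ref{proj}) therefore give
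\begin{equation}
2^{1/3}\sqrt{3/5}\;R(s)\le s+\frac{\|\vc N\|}{2\sqrt{V(s)}} .
\end{equation}
We take a sequence $s\ge g_1$ along which $V(s)/s^3\to M$, and find
\begin{equation}
\sup_{s\ge g_1}\frac{R(s)}{s}\le1.025\left(1+\frac{\sqrt{D^2+3\delta^2}}{2g_1}\right)<1.6 .
\label{R}
\end{equation}

The integral of $1/(4\pi|\vc r-\vc r'|^2)$ over $\Omega_s$ is at most $R(s)$, its value for a ball centred on $\vc r$. Inserting Eq.~(\ref{layer}) with $m=1$ in Eq.~(\ref{green}) gives $|u|\le1.6g_1[(D-\delta)+2\delta]$, which is Eq.~(\ref{U}).

\section{Finite observation time}
\label{app:win}

Along any line parallel to the axis,
\begin{equation}
\left|\int_0^\infty q'u_x\,\de x\right|
=\frac{|3u(0)-4u(X)+u(2X)|}{2X}\le\frac{4U}{X}.
\label{rem}
\end{equation}

\subsection{Axial trajectory}

Equation~(\ref{finite}) and an integration by parts give
\begin{equation}
Y=I-\int_0^\infty(1-q)\,\de B+\int_0^\infty q'u_x\,\de x,
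\label{Yaxis}
\end{equation}
where $B=B(P(x))$ and $0\le1-q\le3x/2X$.

Let $\ell=2g_1$. Because $P$ is nondecreasing, for $x\ge\ell$ we have
\begin{equation}
\ell P(x)\ge\int_{x-\ell}^xP\,\de x'\ge2x\ell-\ell^2-2U\ge2\ell(x-\ell).
\end{equation}
Hence $x\le P/2+2g_1$ for all $x\ge0$, and
\begin{equation}
\int_0^\infty x\,\de B\le\int_0^\infty g\ln\frac1\mu\,\de g+2g_1I
\le g_1\left(\tfrac52I+\delta\right).
\end{equation}
In the last step the range $g\le g_1$ contributes at most $g_1I/2$, since $\ln(1/\mu)$ is nonincreasing. The range $g\ge g_1$ contributes at most $g_1\delta$, by Eq.~(\ref{tail}).

The second term of Eq.~(\ref{Yaxis}) is thus at most $\eta(3.75I+1.5\delta)$ in modulus. By Eqs.~(\ref{U}) and (\ref{rem}), the third is at most $6.4\eta(I+2\delta)$. Their sum proves Eq.~(\ref{winaxis}).

\subsection{Nonzero impact parameter}

Now $\delta=0$ and $U=1.6g_1D$. Equation~(\ref{gauss}) gives
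\begin{equation}
Y=\int_0^\infty\left[2q\,wT+q'\langle wP\rangle+q'\langle u_x\rangle\right]\de x .
\label{Yoff}
\end{equation}
We must show that the region $g<g_1$ has little extent far from the SP.

Where $P>g_1$ we have $\mu=1$, so $P$ is harmonic there. Hence $\max(P,g_1)$ is subharmonic everywhere. Take a point with $x\ge x_0=2.1g_1$, and the ball of radius $x-g_1/2$ around it. In this ball $\max(P,g_1)\le2x'+|u_x|$. The mean value inequality, the Cauchy--Schwarz inequality and Eqs.~(\ref{proj}) and (\ref{R}) give $P\le2x+\theta$, that is,
\begin{equation}
u_x+\theta\ge0,\qquad
\theta(x)=D\left(\frac{1.6g_1}{x-g_1/2}\right)^{3/2}.
\end{equation}

On any line parallel to the axis, let $\Lambda$ be the set where $x\ge x_0$ and $g<g_1$. There $u_x>2x-g_1$. Since $u\to0$ at infinity and $\int_{x_0}^\infty\theta\,\de x=2U$,
\begin{equation}
\int_\Lambda(2x-g_1)\,\de x\le\int_{x_0}^\infty(u_x+\theta)\,\de x\le3U .
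\end{equation}
It follows that $\Lambda$ has length at most $1.5D\le1.5g_1$. For $X\ge6g_1$, its part beyond $2X/3$ has length at most $(18/7)U/X$.

We can now bound the three terms of Eq.~(\ref{Yoff}). The third is at least $-6.4\eta D$, by Eq.~(\ref{rem}). In the second, $q'\ge-3/2X$ and $0\le wP\le D$. Moreover, $w\ne0$ only on a length of at most $3.6g_1$ of each half-line, so this term is at least $-5.4\eta D$.

In the first term, $q$ is negative only for $x>2X/3$, where $|q|\le1/2$ and $wT\le3/2$. That range contributes at least $-6.2\eta D$. By Appendix~\ref{app:off}, the range $x\le g_1/2$ contributes at least $(1-3\eta/4)(T_-/2T_+)I_b$, and the remaining range is nonnegative. Altogether,
\begin{equation}
Y\ge\frac{T_-}{2T_+}I_b-\frac38\eta I_b-18\eta D .
\end{equation}
Finally, $g\,w(g)\le g_b+I_b$ for every $g$, because $w\le1$ is nonincreasing. Hence $D\le g_b+I_b$, and Eq.~(\ref{winoff}) follows.

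\end{document}
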